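\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{UNDECIDABLE DIVISIBILITY IN MONOIDS WITHOUT LEFT CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the right divisibility problem for monoids without left cycles, in the sense of Adian, in the negative. We construct a finite presentation without left cycles whose monoid embeds in a group and has decidable word and left divisibility problems, but in which right divisibility by one of the generators is undecidable. Two-sided divisibility and the existence of common left multiples are undecidable in the same monoid. We also prove that no algorithm recognizes, among presentations without left cycles, those whose monoid embeds in a group, and that termination is undecidable for string rewriting systems without left cycles.
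\end{abstract}

\maketitle

\section*{Introduction}

Three decision problems are traditionally attached to a finitely presented monoid: given words $u$ and $v$, decide whether $u = v$ holds, whether $u = vw$ holds for some~$w$, and whether $u = wv$ holds for some~$w$. They are the word problem, the left divisibility problem, and the right divisibility problem, and all three are undecidable in general. Adian~\cite{Ad66} singled out a class in which one may hope for better. Draw, for each relation, an edge between the first letters of its two sides. If the resulting graph is a forest, the presentation is said to have \emph{no left cycle}. The class owes much of its importance to a theorem of Adian and Oganesian~\cite{AdO}, which reduces the word problem for arbitrary one-relation monoids to the case without left cycles.

Adian~\cite{Ad76} gave a deterministic procedure that finds left quotients in such monoids, but it may run forever when there is no quotient. Sarkisian announced a solution of the divisibility problems for presentations with neither left nor right cycles, and a gap was later found in the proof; see \cite[\S4.4]{NB21}. To our knowledge, none of the three problems has been settled, in either direction, for the class of monoids without left cycles. In one important subclass they are known to be linked: for the monoids defined by a single relation $a = bua$, Guba~\cite{Gu97} proved that a solution of the word problem yields solutions of both divisibility problems.

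Here we settle the third problem. By Prop.~\ref{P:main}, there is a finitely presented monoid~$M$ without left cycles and a generator~$f$ such that membership in~$Mf$ is undecidable. In other respects $M$ behaves very well: it embeds in a group, it has a finite complete rewriting system, and its left divisibility problem is decidable. In particular, Guba's theorem does not extend to all monoids without left cycles.

The same construction decides the status of two recognition problems. A monoid with neither left nor right cycles embeds in a group~\cite{Ad66}, and a monoid without left cycles embeds in a group as soon as it is right cancellative~\cite{Gu94}. We show that the second criterion, unlike the first, cannot be made effective (Prop.~\ref{P:embed}). Next, it is a long-standing question whether termination is decidable for string rewriting systems with one rule~\cite{Der}; it is undecidable for three rules~\cite{MaS}. A rule whose sides begin with different letters has no left cycle, so one could hope to derive a decision procedure from that property alone. Prop.~\ref{P:term} shows that this is impossible.

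The closest earlier results are those of Foniqi, Gray, and Nyberg-Brodda~\cite{FGN}, who found one-relation monoids without left cycles (or their mirror images) in which membership in rational subsets is undecidable. Part of their motivation was that principal one-sided ideals are rational subsets. At the price of allowing several relations, we reach a principal ideal. When left cycles are allowed, finite complete rewriting systems with undecidable divisibility have long been known~\cite{Ott}.

Several ingredients of the construction are classical. We encode computations by maps that are affine on residue classes, after Minsky~\cite{Min} and Conway~\cite{Con}. We use one extra generator for each transition of an automaton, as Lohrey and Steinberg~\cite{LoS} do to pass from rational subsets of groups to submonoids. We guess the outcome of every test and check the guesses at the end, an idea used for trace monoids by Aalbersberg and Hoogeboom~\cite{AaH}. Our contribution is to do this with positive relations whose left graph is a union of stars, while keeping control of cancellation and of termination.

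Our method does not settle the word problem or the left divisibility problem for monoids without left cycles. Nor does it apply to presentations without any cycle, or to presentations with a single relation.

Sec.~\ref{S:cycles} fixes the terminology and states the results we quote. Sec.~\ref{S:prog} describes the model of computation. In Sec.~\ref{S:monoid} we attach a monoid to every program and compute normal forms. Divisibility is studied in Sec.~\ref{S:div} and cancellation in Sec.~\ref{S:canc}, where the main result is proved. Sec.~\ref{S:term} deals with termination.

\begin{conv}
All presentations are finite, and both sides of every relation are nonempty. We write $\e$ for the empty word, $=$ for equality of words, and $\equiv$ for the congruence generated by the relations. The set $\NN$ contains~$0$.
\end{conv}

\section{Left cycles}\label{S:cycles}

\begin{defi}
The \emph{left graph} of a presentation has the generators as vertices and, for each relation, one unoriented edge joining the first letters of its two sides. The presentation has \emph{no left cycle} if this graph is a forest; in particular, loops and multiple edges are excluded. Right cycles are defined in the same way using last letters.
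\end{defi}

We say that $v$ is a \emph{left divisor} of~$u$ if $u \equiv vw$ holds for some~$w$, a \emph{right divisor} of~$u$ if $u \equiv wv$ holds for some~$w$, and a \emph{two-sided divisor} of~$u$ if $u \equiv wvw'$ holds for some $w$,~$w'$. We say that $u$ and $v$ have a \emph{common left multiple} if $wu \equiv w'v$ holds for some $w$,~$w'$.

We shall use two known results. The first is due to Adian~\cite{Ad66}. The second is due to Valitskas, and its proof was published by Guba \cite[Theorem~4]{Gu94}; see also the introduction of~\cite{NB24}.

\begin{prop}\label{P:known}
Assume that the monoid $M$ has a presentation without left cycles.

(i) The monoid $M$ is left cancellative.

(ii) If $M$ is right cancellative, then it embeds in a group.
\end{prop}

Our relations are ordered pairs $\ell = r$. Replacing a factor~$\ell$ with~$r$ is a \emph{forward} step, written~$\to$, and the opposite replacement is a \emph{backward} step. A word is \emph{normal} if no backward step applies to it, that is, if it contains no right-hand side. We say that the right-hand sides \emph{do not overlap} if none of them is a factor of the right-hand side of another relation, and no nonempty proper suffix of a right-hand side is a prefix of a right-hand side. The following fact is the case of the critical pair lemma in which there is no critical pair~\cite{BoO}.

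\begin{lemm}\label{L:newman}
Assume that the right-hand sides do not overlap and that there is no infinite sequence of backward steps. Then every word~$u$ is equivalent to a unique normal word~$\nf(u)$, and every maximal sequence of backward steps from~$u$ ends with~$\nf(u)$. In particular, the word problem is decidable.
\end{lemm}

\section{Programs}\label{S:prog}

\begin{defi}
A \emph{program}~$P$ consists of a finite set~$Q$ of \emph{states}, a \emph{final state}~$f \in Q$, and a finite set~$E$ of \emph{instructions}. Each instruction~$e$ has a \emph{source} $q_e \in Q \setminus \{f\}$, a \emph{target} $q'_e \in Q$, and a \emph{type} $(p_e, i_e, a_e, b_e) \in \NN^4$ satisfying
\[
0 \le i_e < p_e \quad\text{and}\quad 0 \le b_e < a_e.
\]
A \emph{configuration} is an element of $Q \times \NN$. For every $m \in \NN$, the instruction~$e$ transforms the configuration
\[
(q_e,\ p_e m + i_e) \quad\text{into}\quad (q'_e,\ a_e m + b_e),
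\]
and it applies to no other configuration. Distinct instructions may have the same source, target, and type.

A \emph{run} from a configuration is a finite, possibly empty, sequence of instructions that can be applied to it one after the other. The run is \emph{accepting} if it leads to~$(f, 0)$, and the initial configuration is then said to be \emph{accepted}.
\end{defi}

\begin{defi}
A program is \emph{deterministic} if at most one instruction applies to each configuration. It is \emph{unambiguous} if there is at most one accepting run from each configuration. It is \emph{decreasing} if $a_e < p_e$ and $b_e < i_e$ hold for every instruction~$e$.
\end{defi}

As no instruction has source~$f$, a deterministic program is unambiguous. The next lemma is a variant of the results of \cite{Min} and~\cite{Con}.

\begin{lemm}\label{L:minsky}
(i) There exist a deterministic program and a state $q_0 \ne f$ such that the set of all~$n$ for which $(q_0, n)$ is accepted is not recursive.

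(ii) No algorithm decides, given a deterministic decreasing program and a state $q_0 \ne f$, whether $(q_0, n)$ is accepted for at least one~$n$.
\end{lemm}

\begin{proof}
In each nonfinal state, a two-counter machine either increments a counter and goes to a prescribed state, or it tests a counter, decrements it if it is positive, and goes to one of two prescribed states according to the result of the test. By~\cite[Chapter~14]{Min}, some such machine has a nonrecursive set of initial counter values $(\alpha, \beta)$ from which it halts, and it is undecidable whether a given machine halts from~$(0,0)$. By appending two loops, we may assume that our machines empty both counters before they enter the final state~$f$. Let $q_0 \ne f$ be the initial state.

We turn a machine into a program with the same states. Attach the primes $\pi = 2$ and $\pi = 3$ to the two counters, and put $N = n+1$ for a configuration~$(q,n)$.
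\begin{itemize}
\item An increment becomes an instruction of type $(1, 0, \pi, \pi - 1)$. It multiplies $N$ by~$\pi$.
\item The positive branch of a test becomes an instruction of type $(\pi, \pi - 1, 1, 0)$. It applies when $\pi$ divides~$N$, and it divides $N$ by~$\pi$.
\item The zero branch becomes the instructions of types $(\pi, j, \pi, j)$ with $0 \le j \le \pi - 2$. One of them applies exactly when $\pi$ does not divide~$N$, and it leaves $N$ unchanged.
\end{itemize}
This program is deterministic. Started with $N = 2^\alpha 3^\beta k$, where $k$ is prime to~$6$, it simulates the machine from $(\alpha, \beta)$ and never changes~$k$. So it accepts if and only if the machine halts and $k = 1$ holds. This proves~(i).

For~(ii), begin the given machine with two tests that send every pair $(\alpha, \beta) \ne (0,0)$ into an infinite loop. In the associated program, replace each type $(p, i, a, b)$ with $(5p, 5i+4, a, b)$. The new instruction first divides~$N$ by~$5$, which must be possible, and then acts like the old one. The new program is deterministic. It is decreasing, because the old types satisfy $a \le 3p$ and $b \le 2$. Started with $N = 2^\alpha 3^\beta k$, it accepts if and only if the machine halts from $(\alpha, \beta)$ after some number~$\tau$ of steps and $k = 5^\tau$ holds. Hence some $(q_0, n)$ is accepted if and only if the given machine halts from~$(0,0)$.
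\end{proof}

\section{The monoid of a program}\label{S:monoid}

\begin{defi}\label{D:monoid}
For a program~$P$, we denote by~$M_P$ the monoid generated by a letter~$c$, the states of~$P$, and three letters $x_e$, $y_e$, $z_e$ for each instruction~$e$, subject to the relations
\begin{align}
x_e\, c^{p_e} &= c^{a_e}\, x_e, \tag{$R_1$}\\
q_e\, c^{i_e} &= y_e\, q'_e\, c^{b_e}\, x_e, \tag{$R_2$}\\
f\, x_e &= z_e\, f, \tag{$R_3$}
\end{align}
for $e$ in~$E$. The letters~$x_e$ are called \emph{markers}, and the letters $y_e$ and~$z_e$ are called \emph{records}. A \emph{storage word} is a word in~$c$ and the markers.
\end{defi}

The edges of the left graph join $x_e$ to~$c$, $y_e$ to~$q_e$, and $z_e$ to~$f$. Every marker and every record has degree one, so there is no left cycle.

A forward step $(R_2)$ starts the instruction~$e$ without checking that the exponent of~$c$ has the correct residue. The marker~$x_e$ then performs the arithmetic. If the residue was wrong, some letters~$c$ are left behind it.

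\begin{exam}
Consider the program with states $q$, $f$, an instruction~$1$ of type $(2,1,1,0)$ from~$q$ to~$q$, and an instruction~$2$ of type $(2,0,1,0)$ from~$q$ to~$f$. It accepts $(q,n)$ exactly when $n+1$ is a power of~$2$. For $n = 3$, we find
\[
qc^3 \to y_1 q x_1 c^2 \to y_1 q c x_1 \to y_1^2 q x_1^2
\to y_1^2 y_2 f x_2 x_1^2 \to^* y_1^2 y_2 z_2 z_1^2 f.
\]
For $n = 2$, we may start instruction~$1$ although it does not apply. We obtain $qc^2 \to y_1 q x_1 c \to^* y_1 y_2 z_2 z_1 f c$, and the last letter reveals the error.
\end{exam}

\begin{lemm}\label{L:run}
If $e_1, \dots, e_k$ is an accepting run from~$(q,n)$, then we have
\[
q c^n \to^* y_{e_1} \cdots y_{e_k}\, z_{e_k} \cdots z_{e_1}\, f.
\]
\end{lemm}

\begin{proof}
One step $(R_2)$ followed by $m$ steps $(R_1)$ gives
\[
q_e\, c^{p_e m + i_e} \to^* y_e\, q'_e\, c^{a_e m + b_e}\, x_e.
\]
Doing this along the run, we reach $y_{e_1} \cdots y_{e_k} f x_{e_k} \cdots x_{e_1}$. We finish with $k$~steps~$(R_3)$.
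\end{proof}

To prove a converse, in which relations may be used in both directions, we need normal forms.

\begin{lemm}\label{L:nf}
The presentation of~$M_P$ satisfies the hypotheses of Lemma~\ref{L:newman}.
\end{lemm}

\begin{proof}
Each record occurs in a single right-hand side, and only as its first letter. The right-hand sides without records are the words $c^{a_e} x_e$, and $b_e < a_e$ prevents them from being factors of other right-hand sides. A nonempty proper suffix of a right-hand side either begins with a state or has the form $c^j x_e$ with $j < a_e$. In neither case is it a prefix of a right-hand side.

Backward steps $(R_2)$ and $(R_3)$ delete a record, and no backward step creates one. A backward step~$(R_1)$ preserves the sequence of letters other than~$c$. These letters cut the word into possibly empty powers of~$c$, and the step lexicographically decreases the list of exponents, read from left to right. So there is no infinite sequence of backward steps.
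\end{proof}

We shall repeatedly use two features of the right-hand sides. Each of them ends with a marker or with~$f$, and a state can occur in one of them only as the second letter, just after a record.

The normal form of a storage word is a storage word, obtained using $(R_1)$ alone. For $X$ a word in the markers and $0 \le r < a_e$, we have
\begin{equation}\label{E:storage}
\nf(c^{a_e m + r}\, x_e X) = c^r x_e \nf(c^{p_e m} X).
\end{equation}
Define the rational number $\val(u)$, for $u$ a storage word, by
\[
\val(\e) = 0, \qquad \val(cu) = 1 + \val(u), \qquad \val(x_e u) = \frac{a_e}{p_e} \val(u).
\]
The relations $(R_1)$ preserve both $\val$ and the sequence of markers, and we have $\val(c^n X) = n$. Therefore
\begin{equation}\label{E:recover}
\text{the word $\nf(c^n X)$ determines $n$ and $X$.}
\end{equation}

The next lemma is the main computation. It says that multiplying a normal word by~$f$ undoes an accepting run as far as the records allow.

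\begin{lemm}\label{L:key}
Let $w$ be a normal word. Then there exist a word~$w_0$, an accepting run $e_1, \dots, e_k$ from some configuration~$(q,n)$, and instructions $e'_1, \dots, e'_l$, with $k, l \ge 0$, satisfying
\begin{gather}
w = w_0\; y_{e_1} \cdots y_{e_k}\; z_{e_k} \cdots z_{e_1}\; z_{e'_1} \cdots z_{e'_l}, \label{E:dec}\\
\nf(wf) = w_0\; q\; \nf(c^n x_{e'_1} \cdots x_{e'_l}). \label{E:nfwf}
\end{gather}
\end{lemm}

\begin{proof}
Consider the decompositions~\eqref{E:dec} in which $e_1, \dots, e_k$ is an accepting run from some~$(q,n)$ and, if $k = 0$ holds, $w_0$ does not end with a letter~$z_e$. There is one with $k = 0$ and $(q,n) = (f,0)$. Choose one with $k$ maximal, and put $X = x_{e'_1} \cdots x_{e'_l}$. Using $(R_3)$ and then Lemma~\ref{L:run}, we obtain
\[
wf \equiv w_0\, y_{e_1} \cdots y_{e_k}\, z_{e_k} \cdots z_{e_1}\, f X \equiv w_0\, q\, c^n X.
\]
It remains to check that $w_0\, q \nf(c^n X)$ is normal. The words $w_0$ and $\nf(c^n X)$ are normal, so a right-hand side occurring in this word must contain the displayed letter~$q$, and it must begin with the last letter of~$w_0$.

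Suppose it is $z_e f$. Then we have $q = f$, hence $k = 0$, and $w_0$ ends with~$z_e$. This was excluded.

Suppose it is $y_e q'_e c^{b_e} x_e$. Then $w_0$ ends with~$y_e$, we have $q = q'_e$, and $\nf(c^n X)$ begins with $c^{b_e} x_e$. By~\eqref{E:storage}, we have $e'_1 = e$ and $n = a_e m + b_e$ for some~$m$. So $e, e_1, \dots, e_k$ is an accepting run from $(q_e, p_e m + i_e)$. It gives a decomposition of~$w$ with $k+1$ in place of~$k$, contrary to our choice.
\end{proof}

\section{Divisibility}\label{S:div}

We can now read acceptance in the monoid.

\begin{prop}\label{P:right}
For a state $q \ne f$ and $n \in \NN$, the following are equivalent in~$M_P$:

(i) the configuration $(q,n)$ is accepted;

(ii) $f$ is a right divisor of~$qc^n$;

(iii) $f$ and $qc^n$ have a common left multiple;

(iv) $f^2$ is a two-sided divisor of~$qc^n f$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:run}, (i) implies~(ii). Clearly, (ii) implies (iii) and~(iv).

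Assume (iii), say $wf \equiv w' q c^n$ with $w$ and $w'$ normal. The suffix $qc^n$ contains no marker and no~$f$, so $w' q c^n$ is normal. By Lemma~\ref{L:key}, it is therefore equal to $w_0\, q_1 \nf(c^{n_1} X)$, where $(q_1, n_1)$ is accepted and $X$ is a word in the markers. Comparing the last states of these two words and what follows them, we find $q_1 = q$, $X = \e$, and $n_1 = n$. So (i) holds.

Assume (iv), say $w f f w' \equiv q c^n f$ with $w$ and $w'$ normal. By~\eqref{E:nfwf}, the last letter of $\nf(wf)$ is not a record. Hence $\nf(wf)\, f\, w'$ is normal, and it is equal to the normal word $qc^n f$. The latter contains $f$ only once, so we have $\nf(wf) = qc^n$, and (ii) holds.
\end{proof}

On the left, the situation is entirely different.

\begin{prop}\label{P:left}
For every program~$P$, left divisibility is decidable in~$M_P$.
\end{prop}

\begin{proof}
If a letter~$s$ is known to be a left divisor of~$u$, then the quotient is unique by Prop.~\ref{P:known}(i), and it can be found by exhaustive search since the word problem is decidable. So we can test left divisibility by a word one letter at a time, and it is enough to treat letters.

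We claim that $s$ is a left divisor of~$u$ if and only if
\begin{equation}\label{E:crit}
\begin{aligned}
&\text{$\nf(u)$ begins with~$s$, or there is a relation $\ell = r$}\\
&\text{such that $r$ begins with~$s$ and $\ell$ is a left divisor of~$u$.}
\end{aligned}
\end{equation}
The condition is clearly sufficient. Conversely, assume $u \equiv sv$ with $v$ normal. Then either $sv$ is normal or it begins with a right-hand side, and \eqref{E:crit} holds.

No right-hand side begins with a state or a marker, so \eqref{E:crit} is an immediate test for these letters.

For $s = c$, we argue by recursion on the number~$\kappa(u)$ of letters other than~$c$ in~$\nf(u)$. We have $\nf(x_e v) = x_e \nf(v)$, hence $\kappa(x_e v) = \kappa(v) + 1$. We also have $\kappa(cv) = \kappa(v)$. Indeed, write $\nf(v) = v_0 v_1$, where $v_0$ is the longest prefix that is a storage word. In a right-hand side, $c$ or a marker is never followed by a state or a record, so $\nf(cv)$ is $\nf(cv_0)\, v_1$. Now \eqref{E:crit} requires us to test whether $x_e c^{p_e}$ is a left divisor of~$u$, for each~$e$. After dividing by~$x_e$, if this is possible, we are left with at most $p_e$ tests of divisibility by~$c$. All of them concern words on which $\kappa$ takes the value $\kappa(u) - 1$, so the recursion ends.

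Finally, if $s$ is a record, \eqref{E:crit} reduces the question to divisibility by $q_e c^{i_e}$ or by~$f x_e$, hence to the previous cases.
\end{proof}

\section{Cancellation and embeddability}\label{S:canc}

\begin{prop}\label{P:canc}
For a program~$P$, the following are equivalent:

(i) $P$ is unambiguous;

(ii) $M_P$ is right cancellative;

(iii) $M_P$ embeds in a group.
\end{prop}

\begin{proof}
The equivalence of (ii) and~(iii) follows from Prop.~\ref{P:known}(ii).

Suppose there are two accepting runs from some~$(q,n)$. Lemma~\ref{L:run} gives distinct words $w$ and~$w'$ in the records satisfying $wf \equiv qc^n \equiv w'f$. Words in the records are normal, so $w$ and $w'$ are not equivalent, and (ii) fails.

Suppose now that $P$ is unambiguous. We show that, for each letter~$s$, a normal word~$w$ can be recovered from~$\nf(ws)$. This implies~(ii). If $s$ is neither a marker nor~$f$, then $ws$ is normal and there is nothing to do.

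Assume $s = f$. In~\eqref{E:nfwf}, the letter~$q$ is the last state of~$\nf(wf)$. So $\nf(wf)$ determines $w_0$ and~$q$, and, by~\eqref{E:recover}, it determines $n$ and $e'_1, \dots, e'_l$. Then $e_1, \dots, e_k$ is the unique accepting run from~$(q,n)$, and \eqref{E:dec} gives~$w$.

Assume $s = x_e$. Write $w = w_1 c^{a_e m + r}$, where $w_1$ does not end with~$c$ and $0 \le r < a_e$ holds. Then we have
\[
w x_e \equiv w_1\, c^r x_e\, c^{p_e m}.
\]
A right-hand side occurring in the latter word must end with the displayed marker. So this word is normal, except when we have $r = b_e$ and $w_1 = w_0\, y_e q'_e$ for some~$w_0$. In the exceptional case, one more backward step gives $w_0\, q_e\, c^{p_e m + i_e}$, which is normal because $q_e$ is not~$f$. The last letter of $\nf(w x_e)$ other than~$c$ is $x_e$ in the first case and $q_e$ in the second, so we know which case occurs. In each case, we then read off $w_1$, $r$, and~$m$.
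\end{proof}

Our main result follows.

\begin{prop}\label{P:main}
There exists a finite presentation without left cycles whose monoid~$M$ has the following properties.

(i) The monoid $M$ embeds in a group and has a finite complete rewriting system.

(ii) The word problem and the left divisibility problem of~$M$ are decidable.

(iii) For some generator~$f$, it is undecidable whether a given word has $f$ as a right divisor, whether it has a common left multiple with~$f$, and whether it has $f^2$ as a two-sided divisor.
\end{prop}

\begin{proof}
Take $M = M_P$, where $P$ is the program of Lemma~\ref{L:minsky}(i). Then (i) follows from Prop.~\ref{P:canc} and Lemma~\ref{L:nf}, (ii) from Lemma~\ref{L:nf} and Prop.~\ref{P:left}, and (iii) from Prop.~\ref{P:right}.
\end{proof}

The group with the same presentation is easy to describe. The relations $(R_2)$ and $(R_3)$ eliminate the records, leaving the free product of the free group on~$Q$ with a multiple HNN extension of the infinite cyclic group generated by~$c$. So the presentation has a decidable word problem both for monoids and for groups. For inverse monoids the answer changes.

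\begin{coro}
There exists a finite presentation by positive words, without left cycles, that defines an inverse monoid with undecidable word problem.
\end{coro}

\begin{proof}
Let $I$ be the inverse monoid defined by the presentation of Prop.~\ref{P:main}, and let $u$ be a positive word. If $f$ is a right divisor of~$u$ in~$M$, then $u f^{-1} f = u$ holds in~$I$. Conversely, right translations of~$M$ are injective, so they define a right action of~$I$ on~$M$ by partial bijections, in which $f^{-1} f$ acts as the identity of~$Mf$. If $u f^{-1} f = u$ holds in~$I$, applying both sides to~$1$ gives $u \in Mf$.
\end{proof}

Letting the program vary, we obtain the first recognition result.

\begin{prop}\label{P:embed}
No algorithm decides, given a finite presentation without left cycles, whether the monoid it defines embeds in a group, or, equivalently, whether it is cancellative.
\end{prop}

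\begin{proof}
Given $P$ and $q_0$ as in Lemma~\ref{L:minsky}(ii), form~$P'$ by adding a second copy of each instruction with source~$q_0$. The two programs accept the same configurations. If some $(q_0, n)$ is accepted, we may use either copy of the first instruction of its accepting run, so $P'$ is ambiguous. Otherwise no accepting run visits the state~$q_0$. Then the accepting runs of~$P'$ are those of~$P$, and $P'$ is unambiguous. By Prop.~\ref{P:canc}, the monoid $M_{P'}$ embeds in a group if and only if no $(q_0, n)$ is accepted.
\end{proof}

\section{Termination}\label{S:term}

We now view the relations as rewriting rules, applied forward only. The system \emph{terminates} if no word starts an infinite sequence of forward steps. A \emph{loop} is a nonempty sequence of forward steps from a word~$u$ to a word that contains $u$ as a factor.

Throughout this section, $P$ is a decreasing program and $q_0$ is a state other than~$f$. We add to the presentation of~$M_P$ three letters $d$, $t$, $g$ and the relations
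\begin{align}
d\, c &= c\, d^2, \tag{$R_4$}\\
t\, d &= c\, t, \tag{$R_5$}\\
f\, d &= g\, q_0\, d\, t. \tag{$R_6$}
\end{align}
Call the resulting system~$\widehat R$, and the monoid it presents~$\widehat M$. The new edges of the left graph join $d$ to~$c$, $t$ to~$c$, and $g$ to~$f$, so there is still no left cycle. We count $g$ among the records, and we denote by~$T$ the set consisting of $c$, $d$, $t$, and the markers.

The letters~$d$ accumulate while the input is being read. Once the input has been accepted, $(R_6)$ restarts the program and $t$ converts them into a new input.

\begin{lemm}\label{L:loop}
Assume that $(q_0, n)$ is accepted, and put $u = q_0 d c^n$. Then we have $u \to^* w u w'$ for some nonempty words $w$ and~$w'$.
\end{lemm}

\begin{proof}
Lemma~\ref{L:run} gives $q_0 c^n \to^* v f$ for some~$v$. As $2^n - 1 \ge n$ holds, we obtain
\begin{align*}
q_0\, d\, c^n \to^* q_0\, c^n d^{2^n} \to^* v f d^{2^n}
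&\to v g\, q_0\, d\, t\, d^{2^n - 1}\\
&\to^* v g\, (q_0\, d\, c^n)\, t\, d^{2^n - 1 - n}. \qedhere
\end{align*}
\end{proof}

For the converse we must control all words, including those that encode no configuration. We begin with the rules that involve no state.

\begin{lemm}\label{L:stateless}
No word in~$T^*$ starts an infinite sequence of forward steps.
\end{lemm}

\begin{proof}
Only $(R_1)$, $(R_4)$, and $(R_5)$ can be used, and they preserve the number of letters~$t$. Write the word as $u_0\, t\, u_1 \cdots t\, u_m$ with no~$t$ in the words~$u_j$. The letters~$c$ cut~$u_j$ into possibly empty factors. Let $\mu(u_j)$ be the list consisting of the number of letters~$c$ in~$u_j$, followed by the lengths of these factors from left to right. The first entry determines the length of the list, so such lists are well ordered lexicographically.

A step $(R_1)$ in~$u_j$ decreases the first entry of~$\mu(u_j)$, since $a_e < p_e$ holds. A step $(R_4)$ in~$u_j$ keeps that entry, shortens one factor, and lengthens the next one. A step $(R_5)$ deletes the first letter~$d$ of some~$u_j$, which decreases~$\mu(u_j)$, and modifies~$u_{j-1}$. In every case $(\mu(u_m), \dots, \mu(u_0))$ decreases lexicographically.
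\end{proof}

Next we bound the number of letters~$c$ that a word can deliver at its left end. For $u$ in~$T^*$, let $\delta(u)$ be the largest~$k$ such that $d^k$ is a prefix of~$u$. Define $\nu(u) \in \NN$ by $\nu(\e) = 0$ and
\[
\nu(cu) = 1 + \nu(u), \quad
\nu(x_e u) = a_e \lfloor \nu(u)/p_e \rfloor, \quad
\nu(du) = \nu(u), \quad
\nu(tu) = \delta(u).
\]

\begin{lemm}\label{L:fuel}
(i) For $u$ in~$T^*$, the relation $u \to u'$ implies $\nu(u') \le \nu(u)$.

(ii) For $v$ in~$T^*$ and $e$ in~$E$, we have $\nu(c^{b_e} x_e v) < \nu(c^{i_e} v)$.
\end{lemm}

\begin{proof}
(i) Let $\ell = r$ be one of $(R_1)$, $(R_4)$, $(R_5)$, and let $v$ lie in~$T^*$. Then $\nu(\ell v)$ and $\nu(rv)$ are equal, their common value being respectively
\[
a_e + a_e \lfloor \nu(v)/p_e \rfloor, \qquad 1 + \nu(v), \qquad 1 + \delta(v).
\]
Moreover we have $\delta(rv) = 0 \le \delta(\ell v)$. For each letter~$s$ of~$T$, both $\nu(sv)$ and $\delta(sv)$ are nondecreasing functions of the pair $(\nu(v), \delta(v))$. By induction on the length of the left context, a step increases neither $\nu$ nor~$\delta$.

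(ii) As $P$ is decreasing, we have $b_e + a_e \lfloor \nu(v)/p_e \rfloor < i_e + \nu(v)$.
\end{proof}

\begin{lemm}\label{L:conv}
If $\widehat R$ does not terminate, then $(q_0, n)$ is accepted for some~$n$.
\end{lemm}

\begin{proof}
Cut a word before each state and on both sides of each record. The pieces other than records lie in $T^*$ or in~$QT^*$; call them segments. Every left-hand side lies in $T^*$ or in~$QT^*$. So a step takes place inside one segment, and replaces it with one segment, possibly preceded by a record. In an infinite sequence of steps, some segment is therefore rewritten infinitely often. By Lemma~\ref{L:stateless}, this segment begins with a state, and it undergoes infinitely many steps of types $(R_2)$, $(R_3)$,~$(R_6)$. We follow this segment and disregard the records it emits.

We claim that $(R_6)$ is used infinitely often. Otherwise, consider a final part of the sequence in which it is not used. If the state is never~$f$ there, then $(R_3)$ is not used either, and Lemma~\ref{L:fuel} shows that $(R_2)$ is used finitely often. If the state is~$f$ at some time, it remains~$f$. From then on $(R_2)$ is not used, and $(R_3)$ is used finitely often because it deletes a marker and no step creates one. Both cases are impossible, which proves the claim.

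Consider the steps between two consecutive uses of~$(R_6)$. They lead from a word beginning with $q_0 d$ to a word beginning with~$fd$. We claim that all intermediate words have the form
\[
q\, u\, d\, v, \qquad \text{with $q \in Q$, $u$ a storage word, and $v \in T^*$.}
\]
This is true at the beginning, with $q = q_0$ and $u = \e$. As $u$ contains no~$t$, the rule~$(R_5)$ cannot involve the displayed letter~$d$. So each step is of one of the following kinds, all of which preserve the form:

(a) a step $(R_1)$, $(R_2)$, or $(R_3)$ inside~$qu$;

(b) a step $(R_4)$ at the displayed letter~$d$, which appends one letter~$c$ to~$u$;

(c) a step inside~$v$.

\noindent At the end we have $q = f$ and $u = \e$. Let $n$ be the number of steps of kind~(b). If the $n$ appended letters are supplied from the start, the steps of kind~(a) can still be performed, in the same order. They give $q_0 c^n \to^* wf$ for some word~$w$ in the records, using only the relations of~$M_P$. By Prop.~\ref{P:right}, the configuration $(q_0, n)$ is accepted.
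\end{proof}

To obtain statements about the monoid~$\widehat M$, we also need backward steps.

\begin{lemm}\label{L:back}
The system $\widehat R$ satisfies the hypotheses of Lemma~\ref{L:newman}.
\end{lemm}

\begin{proof}
The new right-hand sides are $cd^2$, $ct$, and $g q_0 d t$. None of them contains, or is contained in, another right-hand side. Their nonempty proper suffixes begin with $d$, $t$, or~$q_0$, and no right-hand side does. A nonempty suffix of an old right-hand side ends with a marker or with~$f$, so it is not a prefix of a new one. Hence the right-hand sides do not overlap.

Backward steps $(R_2)$, $(R_3)$, $(R_6)$ delete a record, so they occur finitely often. For the other steps, write the word as $u_0\, t\, u_1 \cdots t\, u_m$ with no~$t$ in the words~$u_j$. Let $\mu'(u_j)$ consist of the number of letters other than~$c$ in~$u_j$, followed by the exponents of the possibly empty powers of~$c$ that they delimit, from left to right. A backward step $(R_1)$ or $(R_4)$ in~$u_j$ decreases~$\mu'(u_j)$ lexicographically. A backward step~$(R_5)$ deletes the last letter~$c$ of some~$u_j$ and modifies~$u_{j+1}$. In every case $(\mu'(u_0), \dots, \mu'(u_m))$ decreases lexicographically.
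\end{proof}

\begin{prop}\label{P:term}
Each of the following properties is undecidable for finite string rewriting systems without left cycles:

(i) the system terminates;

(ii) the system has no loop;

(iii) each element of the presented monoid is represented by finitely many words;

(iv) the presented monoid satisfies the ascending chain condition on principal right ideals.
\end{prop}

\begin{proof}
By Lemma~\ref{L:minsky}(ii), it suffices to show that $\widehat R$ has all four properties if no $(q_0, n)$ is accepted, and none of them otherwise.

Assume that no $(q_0, n)$ is accepted. Lemma~\ref{L:conv} gives~(i), hence~(ii). By Lemma~\ref{L:back}, every word equivalent to~$u$ can be reached from $\nf(u)$ by forward steps. By (i) and K\"onig's lemma, there are finitely many such words, which is~(iii). Then each element has finitely many left divisors, and (iv) follows.

Assume that some $(q_0, n)$ is accepted, and take $u \to^* wuw'$ as in Lemma~\ref{L:loop}. Then (i), (ii), and (iii) fail. As $w^k u \equiv w^{k+1} u w'$ holds, the ideals $w^k u \widehat M$ form an ascending chain. If two consecutive ones were equal, we would have $w^{k+1} u \equiv w^{k+1} u w' v$ for some~$v$, hence $w'v \equiv \e$ by Prop.~\ref{P:known}(i). This is impossible because $w'$ and all sides of relations are nonempty. So (iv) fails too.
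\end{proof}

Our presentations do have right cycles. For instance, when $i_e$ is positive, both $(R_1)$ and $(R_2)$ join $c$ to~$x_e$ in the right graph. Right divisibility by~$f$ is hard because the quotient is a list of guesses, whereas left division only has to check guesses that are given in advance. Without right cycles, the mirror image of Adian's procedure computes right quotients deterministically, so the guesses could not be made in this way. Two-sided divisibility and termination still involve a choice in that case, which leads to the following question.

\begin{ques}
Is two-sided divisibility decidable in every finitely presented monoid with neither left nor right cycles? Is termination decidable for finite string rewriting systems with neither left nor right cycles?
\end{ques}

\end{document}
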